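\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Pic{\operatorname{Pic}}
\def\Cox{\operatorname{Cox}}
\def\Spec{\operatorname{Spec}}
\def\Aut{\operatorname{Aut}}
\def\Bl{\operatorname{Bl}}
\def\Eff{\operatorname{Eff}}

\title[Cox rings and $\Q$-homology projective planes]{Cox rings and rational $\Q$-homology \\ projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

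\begin{document}

\subjclass[2020]{Primary 14J26; Secondary 14C20, 14J17}
\keywords{Cox ring, Mori dream space, rational surface, $\Q$-homology projective plane, toroidal blow-up.}

\begin{abstract}
Hwang and Park asked whether the minimal resolution of a rational $\Q$-homology projective plane always has a finitely generated Cox ring. We show that the answer is negative in both open cases, where the canonical divisor is numerically trivial or ample. It remains negative for surfaces with one singular point and simply connected smooth locus. In contrast, the answer is positive for Koll\'ar's four-parameter family, where the Cox rings are defined by five Pfaffians. This follows from a dichotomy which determines the sets of nodes on the quintic del Pezzo surface over which every toroidal blow-up is a Mori dream space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the theory of Mori dream spaces is to recognize the rational surfaces whose Cox rings are finitely generated. Two large classes of such surfaces are well understood. The first consists of the surfaces with big anticanonical divisor (\cite{TVV}, \cite{CS}), and the second of those with an effective $\C^*$-action (\cite{Kn}, \cite{HS}). Artebani and Laface (\cite{AL}) treated the case of anticanonical Iitaka dimension one. Much less is known when this dimension is $0$ or $-\infty$.

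Hwang and Park (\cite{HP}) proposed a third class. A \emph{$\Q$-homology projective plane} is a normal complex projective surface $\bar S$ with $b_2(\bar S)=1$ whose singularities are quotient singularities. These surfaces are the subject of the algebraic Montgomery--Yang problem (see \cite{Kol}, \cite{JPP}). When $\bar S$ is rational, its minimal resolution $S$ is very special, since the exceptional curves span a hyperplane in $\Pic(S)_{\Q}$. Hwang and Park proved that $S$ is a Mori dream space if $-K_{\bar S}$ is nef and $\bar S$ has no rational double point (\cite[Theorem 1.5]{HP}). They asked whether the same is true for every rational $\bar S$ (\cite[Question 6.7]{HP}). Hwang, Keum, and Ohashi (\cite{HKO}) showed by means of Enriques surfaces that rationality cannot be dropped, and they left the rational case open.

If $-K_{\bar S}$ is ample, then $-K_S$ is big and the answer is positive. Our first result gives a negative answer in each of the other two cases. We write $[n_1,\dots,n_l]$ for the cyclic quotient singularity resolved by a chain of curves with self-intersections $-n_1,\dots,-n_l$, and $2^m$ for a string of $m$ twos.

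\begin{theorem}\label{main}
There exist rational $\Q$-homology projective planes $\bar S$ of each of the following kinds whose minimal resolutions $S$ contain infinitely many negative curves.
\begin{enumerate}
\item $K_{\bar S}$ is numerically trivial, $\rho(S)=11$, and the singularities are $A_1$, $A_2$, and $[3,2^5,3]$.
\item $K_{\bar S}$ is ample, $\rho(S)=11+m$, and the singularities are $A_1$, $A_2$, and $[2^m,3,2^4,m+2,3]$, where $m\geq 1$ is arbitrary.
\item $K_{\bar S}$ is ample, the smooth locus is simply connected, and the only singularity is $\frac{1}{683}(1,504)$.
\end{enumerate}
In particular, the Cox rings of these resolutions are not finitely generated.
\end{theorem}

Each of these resolutions dominates a surface on which a cycle of seven $(-2)$-curves is an anti-bicanonical divisor. Finite generation fails because $A_6$ is not a summand of any root sublattice of rank eight in $E_8$.

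The next theorem shows that the Picard number in Theorem \ref{main}\,(1) is the least possible. It also covers the surface with a rational double point that was left undecided in \cite[Remark 6.1]{HP}.

\begin{theorem}\label{small}
Let $S$ be the minimal resolution of a rational $\Q$-homology projective plane $\bar S$.
\begin{enumerate}
\item If $\rho(S)\leq 10$, then $S$ is a Mori dream space.
\item If $-K_{\bar S}$ is nef, then $S$ is a Mori dream space if and only if it contains finitely many $(-2)$-curves. This is the case when $\bar S$ has exactly one rational double point and that point is of type $A_1$.
\end{enumerate}
\end{theorem}

Hwang and Park also raised their question for the known surfaces with ample canonical divisor. Chief among these are the surfaces $T(a_1,a_2,a_3,a_4)$ of Hwang and Keum (\cite[Section 4]{HK}), which include Koll\'ar's examples (\cite[Example 43]{Kol}) by a theorem of Urz\'ua and Y\'a\~nez (\cite{UY}). We treat them as part of a much larger class.

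Let $Y$ be the smooth quintic del Pezzo surface, and let $D$ be the sum of its ten lines. The fifteen nodes of $D$ are the edges of the dual graph of $D$, which is the Petersen graph. Let $\Sigma$ be a set of nodes. A \emph{toroidal blow-up over $\Sigma$} is a composition $X\to Y$ of blow-ups, each centered at a point which lies over $\Sigma$ and is a node of the reduced total transform of $D$. We call $\Sigma$ \emph{wild} if it contains two opposite edges or three alternate edges of a hexagon in the Petersen graph, and \emph{tame} otherwise.

\begin{theorem}\label{dich}
Every toroidal blow-up of $Y$ over $\Sigma$ is a Mori dream space if and only if $\Sigma$ is tame. More precisely:
\begin{enumerate}
\item If $\Sigma$ is tame, then the Cox ring of a toroidal blow-up $X$ over $\Sigma$ is generated by the equations of the $\rho(X)+5$ curves lying over $D$. The ideal of relations is generated by five Pfaffians.
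\item If $\Sigma$ is wild, then the blow-up of any projective toric surface at a point of its torus is dominated by a toroidal blow-up over $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{kollar}
For all $a_1,a_2,a_3,a_4\geq 2$, the minimal resolution of $T(a_1,a_2,a_3,a_4)$ is a Mori dream space. Its Cox ring is Gorenstein, and it has a presentation with $a_1+a_2+a_3+a_4+6$ generators and five trinomial relations.
\end{theorem}

The proof of Theorem \ref{dich}\,(1) follows the method of toric ambient modifications (\cite{Hau}, \cite{HKL}). The new point is a dimension estimate that does not depend on the number of blow-ups. The use of blown-up toric surfaces to disprove finite generation, as in (2), goes back to Castravet and Tevelev (\cite{CT}).

Section \ref{prelim} contains background material and a criterion for the existence of infinitely many negative curves. Theorems \ref{main} and \ref{small} are proved in Sections \ref{examples} and \ref{nefsec}, respectively. Section \ref{torsec} contains the proof of Theorem \ref{dich}, and in Section \ref{kolsec} we deduce Theorem \ref{kollar}.

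All varieties are defined over $\C$.

\section{Preliminaries}\label{prelim}

\subsection{$\Q$-homology projective planes}\label{qhp}
Let $S$ be a smooth projective rational surface. Let $E\subset S$ be a disjoint union of chains of smooth rational curves of self-intersection at most $-2$, with $\rho(S)-1$ components in all. By \cite{Art}, $E$ can be contracted to cyclic quotient singularities on a projective surface $\bar S$. Then $\bar S$ is a rational $\Q$-homology projective plane with minimal resolution $S$.

For the minimal resolution $g\colon S\to\bar S$ of any $\Q$-homology projective plane, we have
\begin{equation}\label{disc}
K_S+\Delta=g^*K_{\bar S},
\end{equation}
where the coefficients of $\Delta$ lie in $[0,1)$. The support of $\Delta$ is the preimage of the singular points other than rational double points. Every nonzero effective $\Q$-divisor on $\bar S$ is ample.

\subsection{Mori dream surfaces}
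A \emph{negative curve} is an integral curve of negative self-intersection. The pseudo-effective cone of a Mori dream surface is rational polyhedral (\cite{HuK}), so such a surface has finitely many negative curves. We use the following results.

\begin{theorem}[{\cite[Theorem 1]{TVV}, \cite[Theorem 3]{CS}}]\label{big}
A smooth projective rational surface with big anticanonical divisor is a Mori dream space.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1 and Corollary 5.1]{Tot}}]\label{totaro}
Let $S$ be a smooth projective rational surface, and let $(S,\Delta)$ be a Kawamata log terminal pair with $K_S+\Delta\equiv 0$. If $\Aut(S,\Delta)$ acts on $\Pic(S)$ through a finite group, then $S$ is a Mori dream space.
\end{theorem}

\begin{theorem}[{\cite{CLTU}}]\label{cltu}
There is a projective toric surface whose blow-up at a point of the torus has a non-polyhedral pseudo-effective cone.
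\end{theorem}

The following lemma is an instance of the known description of surfaces with nef anticanonical divisor (cf.\ \cite{AL}). We give a direct proof.

\begin{lemma}\label{seven}
Let $J$ be a smooth projective rational surface such that $|-2K_J|$ contains a reduced cycle $F$ of seven $(-2)$-curves. Then $J$ contains infinitely many negative curves.
\end{lemma}

\begin{proof}
Each component of $F$ is orthogonal to $F$. Hence $-K_J$ is nef and $K_J^2=0$. In particular, $\rho(J)=10$, and $K_J^{\perp}/\Z K_J$ is the negative definite unimodular lattice $E_8$.

Consider the Zariski decomposition of a pseudo-effective class orthogonal to $K_J$. Its positive part is a multiple of $-K_J$ by the Hodge index theorem, and its negative part consists of $(-2)$-curves by adjunction. Together with the cone theorem, this shows that $\overline{\Eff}(J)$ is generated by $-K_J$, the $(-2)$-curves, and the $(-1)$-curves.

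Suppose that there are finitely many negative curves, so that $\overline{\Eff}(J)$ is polyhedral. The nef class $-K_J$ has square zero, so it spans an extremal ray of the nef cone. It therefore cuts out a facet of $\overline{\Eff}(J)$. Thus the images of the $(-2)$-curves generate a sublattice $L$ of finite index in $E_8$.

The components of $F$ generate a copy of $A_6$ in $L$. Every other $(-2)$-curve is orthogonal to $F$, and hence disjoint from $F$. It follows that $L$ is $A_6\oplus A_2$ or $A_6\oplus A_1\oplus A_1$. The determinant of $L$ is then $21$ or $28$. This is impossible, since it equals $[E_8:L]^2$.
\end{proof}

\section{Examples with infinitely generated Cox rings}\label{examples}

This section is devoted to the proof of Theorem \ref{main}. We start from one of Beauville's cubic pencils (\cite{Bea}) and produce a Coble surface in the sense of \cite{DZ}. We then lengthen its exceptional chains, in the manner of \cite[Section 5]{HK}.

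\begin{example}\label{base}
Consider the pencil of plane cubics
$$(x+y+z)(xy+yz+zx)=\lambda xyz.$$
The member with $\lambda=1$ is $(x+y)(y+z)(z+x)=0$. The member with $\lambda=9$ is the irreducible cubic
$$C\colon\ x(y-z)^2+y(z-x)^2+z(x-y)^2=0,$$
which has a node at $q=(1:1:1)$. From now on, a curve and its strict transforms are denoted by the same letter.

Let $U\to\P^2$ be the blow-up at the three coordinate points. The preimage of $xyz=0$ is a hexagon $\Theta_1+\dots+\Theta_6$ of $(-1)$-curves. We number it cyclically so that $\Theta_1,\Theta_3,\Theta_5$ are the lines $x=0$, $y=0$, $z=0$, respectively. The pencil lifts to a pencil in $|-K_U|$ without fixed components, which contains the hexagon. It has one base point $b_i$ on each $\Theta_i$:
$$b_1=(0:1:-1),\qquad b_3=(1:0:-1),\qquad b_5=(1:-1:0),$$
while $b_2,b_4,b_6$ are the directions of the lines $x+y=0$, $y+z=0$, $z+x=0$, respectively. Since $K_U^2=6$, two distinct members meet only at these six points, and they do so transversally. We need the following three components of members of the pencil:
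\begin{align*}
A&\colon\ x+y+z=0, && \text{through } b_1,b_3,b_5,\\
B_1&\colon\ y+z=0, && \text{through } b_1,b_4,\\
B_2&\colon\ x+y=0, && \text{through } b_2,b_5.
\end{align*}
On $U$ we have $A^2=1$, $B_1^2=B_2^2=0$, and $C^2=6$.

Let $\sigma\colon S_0\to U$ be the blow-up at the seven points $b_1,\dots,b_5$, $q$, and $\Theta_6\cap\Theta_1$. Denote the exceptional curves by $P_1,\dots,P_5$, $Q$, and $G$, respectively. The point $b_6$ is not blown up. Thus $\rho(S_0)=11$, and
$$N:=\Theta_1+\Theta_2+\dots+\Theta_6+C$$
is a chain of type $[3,2^5,3]$ on $S_0$. The curves $A,B_1,B_2$ are $(-2)$-curves disjoint from $N$. The curves $B_1$ and $B_2$ meet transversally at $(1:-1:1)$, and $A$ is disjoint from both. Contracting these ten curves gives a rational $\Q$-homology projective plane $\bar S_0$.

The pull-backs of the hexagon and of $C$ give
$$\sigma^*(-K_U)\sim\sum_{i=1}^6\Theta_i+\sum_{i=1}^5P_i+2G\sim C+\sum_{i=1}^5P_i+2Q.$$
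Adding the two expressions, we obtain
\begin{equation}\label{coble}
-2K_{S_0}\sim N.
\end{equation}
In particular, $K_{\bar S_0}$ is numerically trivial.
\end{example}

\begin{proposition}\label{inf}
Every smooth projective surface with a birational morphism to $S_0$ contains infinitely many negative curves.
\end{proposition}

\begin{proof}
The $(-1)$-curve $P_1$ meets $N$ transversally at two points, one on each of the end curves $\Theta_1$ and $C$. Let $S_0\to J$ be its contraction. The image of $N$ is a cycle of seven $(-2)$-curves, and it belongs to $|-2K_J|$ by \eqref{coble}. By Lemma \ref{seven}, $J$ has infinitely many negative curves. Their strict transforms are again negative.
\end{proof}

\begin{lemma}\label{ample}
Let $S\to S_0$ be a nonempty sequence of blow-ups, each centered at a smooth point of the strict transform of $N$. Suppose that $g\colon S\to\bar S$ is the minimal resolution of a $\Q$-homology projective plane and that $g$ contracts $N$. Then $K_{\bar S}$ is ample.
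\end{lemma}

\begin{proof}
Each blow-up replaces $K+\frac12N$ by its pull-back plus one half of the exceptional curve. By \eqref{coble}, $K_S+\frac12N$ is therefore $\Q$-linearly equivalent to an effective divisor containing the last exceptional curve. This is a $(-1)$-curve, so $g$ does not contract it. Hence $K_{\bar S}$ is $\Q$-linearly equivalent to a nonzero effective divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the surfaces $S$ below dominate $S_0$, so they have infinitely many negative curves by Proposition \ref{inf}. Example \ref{base} gives (1).

For (2), note that $G$ meets $\Theta_1$ and $\Theta_6$ and none of the other curves contracted by $S_0\to\bar S_0$. Blow up $m$ times, first at $G\cap\Theta_6$ and then always at the intersection of $\Theta_6$ with the newest exceptional curve. The curve $G$ and the first $m-1$ exceptional curves become a chain of $(-2)$-curves attached to $\Theta_1$. With $N$, they form a chain of type $[2^m,3,2^4,m+2,3]$. This chain and $A,B_1,B_2$ have $10+m=\rho(S)-1$ components in all. We conclude by \S\ref{qhp} and Lemma \ref{ample}.

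For (3), let $M$ be the line $x+y=2z$, which passes through $q$ and $b_5$. On $S_0$ it is a $(-1)$-curve. It meets $\Theta_1$, $\Theta_3$, and $B_1$ transversally at $(0:2:1)$, $(2:0:1)$, and $(3:-1:1)$, respectively. It is disjoint from $P_3$, $A$, $B_2$, and the other components of $N$. The curve $P_3$ meets $\Theta_3$, $C$, and $A$ transversally at three distinct points, and it meets none of the other seven contracted curves. Let $S\to S_0$ be the blow-up at $M\cap\Theta_3$ and $P_3\cap\Theta_3$. Then $\rho(S)=13$, and
$$E:=A+P_3+C+\Theta_6+\Theta_5+\Theta_4+\Theta_3+\Theta_2+\Theta_1+M+B_1+B_2$$
is a chain, in this order, of type
$$[2,2,3,2,2,2,4,2,3,2,2,2]=\frac{683}{504}.$$
Contracting $E$ gives a rational $\Q$-homology projective plane $\bar S$ with a single singular point $s$. By Lemma \ref{ample}, $K_{\bar S}$ is ample.

It remains to show that $S^{\circ}:=S\setminus E$ is simply connected. By duality, $H_1(S^{\circ},\Z)$ is the cokernel of $H^2(S,\Z)\to H^2(E,\Z)$. Since $H^2(S,\Z)$ is unimodular, the order of this group is the index of the lattice spanned by the components of $E$ in its saturation. The square of the index divides the prime $683$. Thus $H_1(S^{\circ},\Z)=0$.

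Let $\Gamma\subset\bar S$ be the image of the exceptional curve over $P_3\cap\Theta_3$, and let $\Omega$ be a regular neighborhood of $\Gamma$. Choose $n$ such that $n\Gamma$ is very ample. A general member of $|n\Gamma|$ close to $n\Gamma$ lies in $\Omega\setminus\{s\}$. By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties (\cite[Part II]{GM}), its fundamental group surjects onto $\pi_1(S^{\circ})$. Hence so does $\pi_1(\Omega\setminus\{s\})$.

Up to homotopy, $\Omega\setminus\{s\}$ is the link of $s$ with a cylinder attached along meridians $\alpha$ and $\beta$ of $P_3$ and $\Theta_3$. The link has fundamental group $\Z/683$, generated by the meridian of $A$. By Mumford's relations (\cite{Mum}), the meridians of the first seven curves of $E$ are
$$1,\ 2,\ 3,\ 7,\ 11,\ 15,\ 19\ \in\Z/683.$$
So $\alpha$ and $\beta$ are both generators. By van Kampen's theorem, $\pi_1(\Omega\setminus\{s\})$ is generated by $\Z/683$ and an element $\tau$ with $\tau\alpha\tau^{-1}=\beta^{\pm1}$. The image of $\Z/683$ is thus normal with cyclic quotient. Therefore $\pi_1(S^{\circ})$ is solvable. Since its abelianization vanishes, it is trivial.
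\end{proof}

\section{Finite generation for surfaces with nef anticanonical divisor}\label{nefsec}

\begin{proof}[Proof of Theorem \ref{small}]
We use the notation of \eqref{disc}. If $-K_{\bar S}$ is ample, then $-K_S$ is big, and all assertions follow from Theorem \ref{big}.

Suppose that $\rho(S)\leq10$. The Riemann--Roch formula gives a divisor $F\in|-K_S|$. If $F$ were $g$-exceptional, then $K_{\bar S}\equiv0$ and $F\equiv\Delta$, so $F=\Delta$ by negative definiteness. As $F$ is integral, this would force $F=0$, which is impossible on a rational surface. Hence $-K_{\bar S}\sim g_*F$ is ample. This proves (1).

For (2), we may assume that $K_{\bar S}\equiv0$. A Mori dream surface has finitely many $(-2)$-curves. Conversely, suppose that $S$ has finitely many of them. Every $g$-exceptional curve is a $(-2)$-curve or a component of $\Delta$. Hence a subgroup of finite index in $\Aut(S,\Delta)$ preserves every $g$-exceptional curve. This subgroup also fixes the nef generator of their orthogonal complement, so it acts trivially on $\Pic(S)$. By Theorem \ref{totaro}, $S$ is a Mori dream space.

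Finally, suppose that the only rational double point is of type $A_1$. Contracting the support of $\Delta$ gives a surface $S'$ of Picard number two. A $(-2)$-curve $R$ which is not a component of $\Delta$ satisfies $\Delta.R=-K_S.R=0$. So $R$ is disjoint from $\Delta$ and maps to a negative curve on $S'$. Distinct negative curves span distinct extremal rays, so there are at most two such $R$.
\end{proof}

\begin{example}
The surface with numerically trivial canonical divisor in \cite[Section 6]{HK} has singularities $A_1$, $\frac17(1,3)$, and $\frac1{63}(1,44)$. By Theorem \ref{small}, its minimal resolution is a Mori dream space.
\end{example}

\section{Finite generation of Cox rings under toroidal blow-ups}\label{torsec}

We now turn to Theorem \ref{dich}. Let $V$ be the set of two-element subsets $ij$ of $\{1,\dots,5\}$. The lines on $Y\simeq\overline M_{0,5}$ are the boundary divisors $D_{ij}$. Two distinct lines $D_{ij}$ and $D_{kl}$ meet exactly when $ij$ and $kl$ are disjoint, and we denote the resulting node, or edge, by $ij|kl$. Up to a permutation of the indices, the only hexagon is the one with vertices $14,25,34,15,24,35$. The definition in the introduction thus takes the following form.

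\begin{definition}
A set of nodes is \emph{wild} if, after a permutation of the indices, it contains
$$\{14|25,\ 24|15\}\qquad\text{or}\qquad\{14|25,\ 24|35,\ 34|15\}.$$
\end{definition}

In particular, no two edges of a tame set omit the same index.

For a smooth projective rational surface $X$, let $\widehat X\to X$ be the universal torsor, so that $\Cox(X)=\Gamma(\widehat X,\mathcal O)$. By \cite{Sk} and \cite{BP}, $\overline Y:=\Spec\Cox(Y)\subset\A^V$ is the cone over the Grassmannian $G(2,5)$. It is defined by the five $4\times4$ Pfaffians of the skew-symmetric matrix $(p_{ij})$, where $p_{ij}$ is the equation of $D_{ij}$.

For $W\subset V$, let $\overline Y_W\subset\overline Y$ be the locus where the vanishing coordinates are exactly those indexed by $W$. The torsor $\widehat Y$ is the union of the strata $\overline Y_W$ for which $W$ is empty, a vertex, or an edge. These strata have dimension $7$, $6$, and $5$, respectively. The next lemma controls all the others.

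\begin{lemma}\label{strata}
Let $\Sigma$ be tame, and let $\nu(W)$ be the largest number of pairwise disjoint edges of $\Sigma$ contained in $W$. If $\overline Y_W$ is nonempty and not contained in $\widehat Y$, then
$$\dim\overline Y_W+\nu(W)\leq5.$$
\end{lemma}

\begin{proof}
The inequality holds at the origin, because $|V|=10$. Any other point of $\overline Y$ is the $\mathrm{SL}_2$-orbit of a $2\times5$ matrix of rank two, and the $p_{ij}$ are its minors. Its stratum is determined by the partition of the nonzero columns into classes of proportional columns. If there are $c$ nonzero columns and $k\geq2$ classes, the stratum has dimension $c+k-3$.

Put $W_0=\{15,25,35,45\}$ and $H=\{14,25,34,15,24,35\}$. Up to a permutation of the indices, the nonzero strata outside $\widehat Y$ are the following.
$$
\begin{array}{c|l|l|c|c}
 & \text{classes} & W & \dim\overline Y_W & \text{bound for }\nu(W)\\ \hline
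1 & (123)(4)(5) & \{12,13,23\} & 5 & 0\\
2 & (123)(45) & \{12,13,23,45\} & 4 & 1\\
3 & (1234)(5) & V\setminus W_0 & 4 & 1\\
4 & (1)(2)(3)(4) & W_0 & 5 & 0\\
5 & (12)(3)(4) & W_0\cup\{12\} & 4 & 1\\
6 & (12)(34) & W_0\cup\{12,34\} & 3 & 2\\
7 & (123)(4) & W_0\cup\{12,13,23\} & 3 & 2\\
8 & (1)(2)(3) & H\cup\{45\} & 3 & 2\\
9 & (12)(3) & H\cup\{45,12\} & 2 & 3\\
10 & (1)(2) & V\setminus\{12\} & 1 & 4
\end{array}
$$
We check the last column. The sets in rows 1 and 4 contain no edge. In row 3, every edge omits the index $5$, so at most one lies in $\Sigma$. In row 7, every edge either contains the vertex $45$ or omits the index $4$, so $\nu(W)\leq2$. In row 8, every edge is an edge of the hexagon $H$, and $\Sigma$ does not contain three disjoint ones. Finally, adding a vertex to $W$ increases $\nu(W)$ by at most one. This gives rows 2, 5, 6, 9, and 10 from the rows just above them.
\end{proof}

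Let $\pi\colon X\to Y$ be a toroidal blow-up consisting of $n$ blow-ups, and let $\mathcal E$ be the set of the $10+n$ components of $\pi^{-1}(D)$. Introduce a variable $t_E$ for each $E\in\mathcal E$, and write
\begin{equation}\label{mono}
\pi^*D_v=\sum_{E\in\mathcal E}a_{vE}E,\qquad m_v:=\prod_{E\in\mathcal E}t_E^{a_{vE}}\qquad(v\in V).
\end{equation}
Let $\overline X\subset\A^{\mathcal E}$ be the scheme-theoretic preimage of $\overline Y$ under the map $p_v=m_v$. It is defined by the five Pfaffians
\begin{equation}\label{pf}
m_{ij}m_{kl}-m_{ik}m_{jl}+m_{il}m_{jk}\qquad(1\leq i<j<k<l\leq5).
\end{equation}
Call a subset of $\mathcal E$ a \emph{face} if it is empty, or consists of one curve, or consists of two curves which meet.

\begin{lemma}\label{torsor}
The torsor $\widehat X$ is isomorphic to the open subscheme of $\overline X$ on which $\{E: t_E=0\}$ is a face. Under this isomorphism, $t_E$ is the equation of $E$.
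\end{lemma}

\begin{proof}
This holds for $X=Y$, and we proceed by induction. Let $X'\to X$ be the blow-up at a node $E_1\cap E_2$, with exceptional curve $E$, and let $t_1,t_2$ be the equations of $E_1,E_2$. Since $\widehat X\to X$ is smooth, $\widehat X\times_XX'$ is the blow-up of $\widehat X$ along the regular sequence $t_1,t_2$. It is thus the subscheme $t_1u_2=t_2u_1$ of $\widehat X\times\P^1$. The pull-back of $\mathcal O(E)$ to it is the tautological bundle $\mathcal O_{\P^1}(-1)$.

Since $\Pic(X')=\Pic(X)\oplus\Z E$, the torsor $\widehat{X'}$ is the $\C^*$-bundle associated with this line bundle. That is,
$$\widehat{X'}=\{t_1=tu_1,\ t_2=tu_2\}\subset\widehat X\times(\A^2\setminus\{0\})\times\A^1.$$
Here $u_1,u_2,t$ are the equations of $E_1,E_2,E$ on $X'$. The substitution $t_i=tu_i$ turns the equations of $\overline X$ into those of $\overline{X'}$.

We compare the open conditions. Where $t\neq0$, the vanishing sets allowed above are the faces for $X$ other than $\{E_1,E_2\}$. Where $t=0$, they are $\{E\}$, $\{E,E_1\}$, and $\{E,E_2\}$. These are exactly the faces for $X'$.
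\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
(1) Let $\Sigma$ be tame, and let $X$ be a toroidal blow-up over $\Sigma$. We have $\dim\widehat X=7+n$, and we claim that
\begin{equation}\label{codim}
\dim(\overline X\setminus\widehat X)\leq5+n.
\end{equation}
For $E\in\mathcal E$, the set $s(E):=\{v\in V:a_{vE}>0\}$ is a vertex or an edge belonging to $\Sigma$. Let $\mathcal Z\subset\mathcal E$ be a subset which is not a face, and put $W=\bigcup_{E\in\mathcal Z}s(E)$. Let $\overline X_{\mathcal Z}$ be the locus where the vanishing variables are exactly those indexed by $\mathcal Z$, and assume that it is nonempty. It is the preimage of $\overline Y_W$ under the homomorphism
$$(m_v)_{v\notin W}\colon(\C^*)^{\mathcal E\setminus\mathcal Z}\to(\C^*)^{V\setminus W}.$$
This homomorphism is surjective, since the variable of the strict transform of $D_v$ occurs in $m_v$ and in no other monomial. Hence
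$$\dim\overline X_{\mathcal Z}=n+\dim\overline Y_W+|W|-|\mathcal Z|.$$

As $\mathcal Z$ is not a face, we have $|\mathcal Z|\geq2$, and hence $|W|\geq2$. If $W$ is an edge, then $\dim\overline Y_W=5$ and $|W|\leq|\mathcal Z|$, so $\dim\overline X_{\mathcal Z}\leq5+n$. Otherwise, $\overline Y_W$ lies outside $\widehat Y$. Build up $W$ by adding the sets $s(E)$, $E\in\mathcal Z$, one at a time. Each adds at most two new vertices, and those which add two are pairwise disjoint edges of $\Sigma$. Thus $|W|-|\mathcal Z|\leq\nu(W)$, and Lemma \ref{strata} again gives $\dim\overline X_{\mathcal Z}\leq5+n$. This proves \eqref{codim}.

It follows that $\overline X$ has codimension three in $\A^{\mathcal E}$. An ideal of height three in a polynomial ring which is generated by the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix defines a Gorenstein scheme of pure codimension three (\cite[Theorem 2.1]{BE}). In particular, $\overline X$ is Cohen--Macaulay of pure dimension $7+n$. By \eqref{codim}, every regular function on $\widehat X$ extends uniquely to $\overline X$. Therefore
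$$\Cox(X)=\Gamma(\widehat X,\mathcal O)=\Gamma(\overline X,\mathcal O),$$
which is the quotient of $\C[t_E:E\in\mathcal E]$ by the Pfaffians \eqref{pf}.

(2) Fixing the first three marked points at $c_1,c_2,c_3\in\P^1$ presents $Y$ as the blow-up of $\P^1\times\P^1$ at the three points $(c_i,c_i)$. The lines $D_{i4}$ and $D_{j5}$ are the strict transforms of $\{c_i\}\times\P^1$ and $\P^1\times\{c_j\}$. So the node $i4|j5$ is the point $(c_i,c_j)$. For the two types of wild sets, we put, respectively,
$$(o,o',e)=\big((c_1,c_2),(c_2,c_1),(c_3,c_3)\big)\quad\text{or}\quad\big((c_1,c_2),(c_2,c_3),(c_3,c_1)\big).$$
In both cases $o,o'\in\Sigma$, and $e$ either is already blown up on $Y$ or belongs to $\Sigma$. No two of these three points lie on a common ruling. We can thus choose coordinates with $o=(0,0)$, $o'=(\infty,\infty)$, and $e=(1,1)$. Toroidal blow-ups over $\{o,o'\}$ then correspond to smooth subdivisions of the first and third quadrants in the fan of $\P^1\times\P^1$.

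Let $T$ be a projective toric surface. The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ has irrational eigenlines, and the expanding one runs through the interiors of the first and third quadrants. After applying a high power of it, we may assume that all rays of the fan of $T$ lie in these two quadrants. Choose a smooth subdivision of the two quadrants which contains these rays. The resulting toric surface $T'$ dominates both $\P^1\times\P^1$ and $T$.

Perform the blow-ups of $T'\to\P^1\times\P^1$ on $Y$, and in the second case blow up $e$ as well. This gives a toroidal blow-up $X$ over $\Sigma$ with birational morphisms
$$X\to\Bl_eT'\to\Bl_eT.$$
Since the torus acts transitively on itself, (2) follows.

Finally, the push-forward maps $\overline{\Eff}(X)$ onto $\overline{\Eff}(\Bl_eT)$. If $T$ is as in Theorem \ref{cltu}, then $\overline{\Eff}(X)$ is not polyhedral, and $X$ is not a Mori dream space.
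\end{proof}

\section{Minimal resolutions of Koll\'ar surfaces}\label{kolsec}

We recall the construction in \cite[Section 4]{HK}. Indices $i$ are read modulo $4$, with representatives $1,\dots,4$. Take points $q_1,\dots,q_4\in\P^2$, no three of them collinear, and let $L_i$ be the line through $q_i$ and $q_{i+1}$. For each $i$, blow up $a_i$ times, first at $q_i$ and then always at the intersection of $L_i$ with the newest exceptional curve. Denote the exceptional curves by $E_{i1},\dots,E_{ia_i}$, and the resulting surface by $Z(a_1,a_2,a_3,a_4)$.

The curves $L_i$ and the curves $E_{ij}$ with $j<a_i$ form two chains, of types
$$[2^{a_4-1},a_3,a_1,2^{a_2-1}]\qquad\text{and}\qquad[2^{a_3-1},a_2,a_4,2^{a_1-1}].$$
Their contraction is the minimal resolution $Z(a_1,a_2,a_3,a_4)\to T(a_1,a_2,a_3,a_4)$.

\begin{proof}[Proof of Theorem \ref{kollar}]
The blow-up of $\P^2$ at $q_1,\dots,q_4$ is $Y$, with $E_{i1}=D_{i5}$ and $L_i=D_{i+2,i+3}$. The remaining blow-ups are toroidal, and they lie over the first four nodes of
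$$\Sigma_0:=\{15|34,\ 25|14,\ 35|12,\ 45|23,\ 13|24\}.$$
These five edges are pairwise disjoint, and they omit five different indices. If three of them were alternate edges of a hexagon, the other two would lie in its complement. Up to a permutation, this complement is $\{12,13,23,45\}$, which does not contain two disjoint edges. Hence $\Sigma_0$ is tame.

By Theorem \ref{dich} and its proof, the Cox ring is Gorenstein. It is generated by the equations $t_{ij}$ of $E_{ij}$, $\ell_i$ of $L_i$, and $d,d'$ of $D_{13},D_{24}$. The relations are the five trinomials \eqref{pf}, where by \eqref{mono}
$$m_{i5}=\prod_{j=1}^{a_i}t_{ij},\qquad m_{i+2,i+3}=\ell_i\prod_{j=1}^{a_i}t_{ij}^{\,j-1},\qquad m_{13}=d,\qquad m_{24}=d'.$$
This is the required presentation.
\end{proof}

\begin{remark}
At the end of \cite[Section 3]{HP}, it is suggested that morphisms between Mori dream rational surfaces with $\kappa(-K)=-\infty$ should be rare. Theorem \ref{dich} produces many of them. If all $a_i\geq4$, then $T(a_1,a_2,a_3,a_4)$ has ample canonical divisor (\cite{HK}). Hence every toroidal blow-up over $\Sigma_0$ which dominates $Z(a_1,a_2,a_3,a_4)$ is a Mori dream surface with $\kappa(-K)=-\infty$. None of these surfaces has an effective $\C^*$-action, since such an action would descend to $Y$.
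\end{remark}

Two special cases are not decided by our results.

\begin{question}
Is the minimal resolution of a rational $\Q$-homology projective plane with numerically trivial canonical divisor a Mori dream space when its rational double points are $A_2$ or $2A_1$? Which members with ample canonical divisor of the series in \cite[Sections 5 and 6]{HK} have Mori dream minimal resolutions?
\end{question}

\end{document}
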